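\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Nahm's problem for tadpole Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_r$ be the tadpole Cartan matrix of rank $r$. Its Nahm sum with zero linear term is now known to be modular for every $r$. We study which other linear terms give modular Nahm sums. We construct $3(r+1)/2$ modular triples $(T_r,B,C)$ for odd $r$ and $r+2$ for even $r$, and we evaluate each sum as a coefficient of a product of theta functions. When $r+2$ is prime, we prove that no other rational $B$ and $C$ give a modular triple. In particular, the nine rank five triples of Shi and Wang form a complete list. For the remaining odd ranks we prove the same classification under an explicit restriction on $B$.
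\end{abstract}
\maketitle

\section{Introduction and main results}

Let $q=e^{2\pi\ii\tau}$ with $\operatorname{Im}\tau>0$. For $n\in\Z_{\ge0}\cup\{\infty\}$ we write
\[
(a)_n:=\prod_{k=0}^{n-1}(1-aq^k),\quad (a_1,\dots,a_m)_n:=\prod_{i=1}^m(a_i)_n,\quad (az^{\pm})_n:=(az,a/z)_n,
\]
and we put $1/(q)_n=0$ for $n<0$. Nahm's problem \cite{Nahm} asks for which rational positive definite matrices $A$, rational vectors $B$ and rational numbers $C$ the series
\[
\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12n^{\mathrm T}An+n^{\mathrm T}B+C}}{(q)_{n_1}\cdots(q)_{n_r}}
\]
is modular. In that case $(A,B,C)$ is a \emph{modular triple}. Here ``modular'' means a modular function on a congruence subgroup. Allowing other weights or noncongruence subgroups adds no examples \cite{VZ,CDT}. Zagier \cite{Zagier} settled the problem in rank one, and a classification in rank two was recently given by Hakimoglu-Brown \cite{HB}.

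This paper concerns the tadpole Cartan matrix $T_r$, whose quadratic form is $n_1^2+(n_1-n_2)^2+\dots+(n_{r-1}-n_r)^2$. Let
\[
\chi_r(x_1,\dots,x_r):=\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12n^{\mathrm T}T_rn}x_1^{n_1}\cdots x_r^{n_r}}{(q)_{n_1}\cdots(q)_{n_r}},\qquad f_B(q):=\chi_r(q^{B_1},\dots,q^{B_r}).
\]
Calinescu, Milas and Penn \cite{CMP} conjectured that $B=0$ gives a modular triple for every $r$, and proved this for $r=2$. Milas and Wang \cite{MW} treated $r=3$ and obtained six modular triples. Shi and Wang \cite{SW} treated $r=4,5$, with four triples in rank four and nine in rank five. Further rank four triples, conjectured by Shi--Wang and by Cao--Wang, were established in \cite{Li,SW2}. Using work of Bartlett and Warnaar \cite{BW}, Chern, Tran and Wakhare \cite{CTW} proved modularity in all ranks for the two vectors $B=0$ and $B=(0,\dots,0,\frac12)$. See \cite{Milas} for representation-theoretic interpretations.

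These results leave open the problem of finding \emph{all} modular triples with matrix $T_r$. We solve it for infinitely many $r$. We first describe the triples. Put $N:=r+2$ and
\begin{align*}
\vt_1(z)&:=\sum_{n\in\Z+\frac12}(-1)^{n-\frac12}q^{n^2/2}z^n,&\vt_2(z)&:=\sum_{n\in\Z+\frac12}q^{n^2/2}z^n,\\
\vt_3(z)&:=\sum_{n\in\Z}q^{n^2/2}z^n,&\vt_4(z)&:=\sum_{n\in\Z}(-1)^nq^{n^2/2}z^n.
\end{align*}
Let $[z^l]$ extract the coefficient of $z^l$, and let $(x,y)^j$ stand for $j$ consecutive copies of $x,y$. For $0\le j\le r/2$ define the following vectors of length $r$:
\begin{align*}
B^{(1,j)}&:=\text{the last $r$ entries of }(\dots,0,0,(-1,1)^j,0),\\
B^{(2,j)}&:=((1,-1)^j,0,\dots,0)+(0,\dots,0,\tfrac12),\\
B^{(3,j)}&:=B^{(2,j)}+((-2,2)^m,-1)\qquad\text{(only for $r=2m+1$)}.
\end{align*}
The corresponding scalars are
\begin{gather*}
C^{(1,j)}:=\frac j2-\frac{2r-3}{48}-\frac{(2j+1)^2}{8N},\qquad
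C^{(2,j)}:=\frac j2-\frac{r-6}{24}-\frac{(j+1)^2}{2N},\\
C^{(3,j)}:=C^{(2,j)}+m-j.
\end{gather*}

\begin{theorem}\label{thm-id}
For $r\ge2$ and $0\le j\le r/2$ we have
\begin{align}
f_{B^{(1,j)}}(q)&=q^{-\frac18-\frac j2}\frac{(-q^{1/2})_\infty}{(q)_\infty^{r+1}}\,[z^{j+\frac12}]\,\vt_2\vt_3^r\vt_4,\label{id1}\\
f_{B^{(2,j)}}(q)&=q^{-\frac14-\frac j2}\frac{(-q)_\infty}{(q)_\infty^{r+1}}\,[z^{j+1}]\,\vt_1\vt_2\vt_3^r,\label{id2}\\
f_{B^{(3,j)}}(q)&=2q^{j-m}f_{B^{(2,j)}}(q)\qquad(r=2m+1).\label{id3}
\end{align}
All the triples $(T_r,B^{(i,j)},C^{(i,j)})$ are modular.
\end{theorem}

The two vectors of \cite{CTW} are $B^{(1,0)}$ and $B^{(2,0)}$. For $r=3$ and $r=5$ we recover the lists of \cite{MW} and \cite{SW}. Similar patterns of linear terms occur for the inverse matrix in the identities of Melzer \cite{Melzer}. Our main result is a converse to Theorem \ref{thm-id}.

\begin{theorem}\label{thm-prime}
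Let $r+2\ge5$ be prime, $B\in\Q^r$ and $C\in\Q$. Then $(T_r,B,C)$ is modular if and only if it is one of the $3(r+1)/2$ triples in Theorem \ref{thm-id}.
\end{theorem}

In particular, the lists of \cite{MW} in rank three and of \cite{SW} in rank five are complete. Theorem \ref{thm-prime} is the case of the next theorem in which the hypothesis is empty.

\begin{theorem}\label{thm-odd}
Let $r\ge3$ be odd, $B\in\Q^r$ and $C\in\Q$. Assume that $B_i+B_{i+1}\in\Z_{\le0}$ for those $1\le i\le r-2$ with $\gcd(i+2,r+2)>1$. Then $(T_r,B,C)$ is modular if and only if it is one of the triples in Theorem \ref{thm-id}.
\end{theorem}

We expect that the assumption can be dropped, but we have not proved this. We also do not classify the triples of even rank.

The paper is arranged as follows. Section \ref{sec-pre} contains the background material. In Section \ref{sec-red} we prove a reduction formula which, unlike the rank reduction formulas of \cite{SW}, places no condition on $B$. We deduce Theorem \ref{thm-id} from it in Section \ref{sec-id}. The converse takes two steps. In Section \ref{sec-div} we show that modularity forces $B_i+B_{i+1}\in\Z_{\le0}$ for all $i\le r-2$, because otherwise a Galois conjugate of the asymptotic expansion of $f_B$ diverges. In Section \ref{sec-cone} we treat the remaining vectors by a positivity argument. Section \ref{sec-rem} discusses the open cases.

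\section{Preliminaries}\label{sec-pre}

Throughout the paper we use the abbreviations
\[
s_i:=B_i+B_{i+1}\quad(1\le i\le r-2),\qquad b:=B_{r-1}+2B_r,\qquad c:=B_r.
\]
It suffices to prove identities for $0<q<1$, and we then write $q=e^{-\eps}$.

\begin{lemma}\label{lem-mod}
{\rm(1)} A nonzero modular function $h$ with rational Fourier coefficients satisfies $h(e^{-\eps})=Ke^{\Lambda/\eps}(1+O(e^{-\delta/\eps}))$ as $\eps\to0^+$, where $\delta>0$ and $K\neq0$ lies in a cyclotomic field.

{\rm(2)} Modular functions which are linearly independent over $\mathbb C$ are linearly independent over $\mathbb C(q^{1/d})$ for every $d\ge1$.
\end{lemma}
\begin{proof}
Part (1) is the Fourier expansion at the cusp $0$, whose coefficients are cyclotomic \cite[Section 6.2]{Shimura}. For (2), a relation can be rewritten as $\sum_aq^ah_a=0$ with distinct exponents $a$ and nonzero modular functions $h_a$. The terms of largest exponential growth at the cusp $0$ give $\sum_aK_ae^{-a\eps}=O(e^{-\delta/\eps})$ with constants $K_a$ not all zero. This is impossible.
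\end{proof}

We need the asymptotic formula of Zagier \cite{Zagier} and Vlasenko--Zwegers \cite[Theorem 2.3]{VZ}. For $T_r$ it states that
\begin{equation}\label{VZ}
f_B(e^{-\eps})\sim K_Be^{\Lambda/\eps}\Big(1+\sum_{n\ge1}p_n(B)\eps^n\Big),\qquad K_B=K_0\prod_{i=1}^rz_i^{B_i}.
\end{equation}
Here $\Lambda$ and $K_0>0$ do not depend on $B$, and the $p_n$ are polynomials. The point $(z_i)$ is the unique solution in $(0,1)^r$ of $1-z_i=z_i^2/(z_{i-1}z_{i+1})$, where $z_0=1$ and $z_{r+1}=z_r$. Direct substitution shows that
\begin{equation}\label{zi}
z_i=\frac{\sin\theta\,\sin2\theta}{\sin((i+1)\theta)\sin((i+2)\theta)},\qquad\theta:=\frac{\pi}{2N}.
\end{equation}

The continuous $q$-Hermite polynomials are defined by
\begin{equation}\label{gen}
\sum_{n\ge0}\frac{H_n(z)t^n}{(q)_n}=\frac1{(tz^\pm)_\infty}.
\end{equation}
They satisfy $(z+z^{-1})H_n=H_{n+1}+(1-q^n)H_{n-1}$. Let $d\mu=(q,z^2,z^{-2})_\infty\,d\vp/2\pi$, where $z=e^{\ii\vp}$ and $0\le\vp\le\pi$. For $|\rho|<1$ and $|z|=|w|=1$ we have \cite[Section 13.1]{Ismail}
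\begin{equation}\label{Mehler}
\int H_nH_{n'}\,d\mu=(q)_n\delta_{nn'},\qquad
\sum_{n\ge0}\frac{\rho^nH_n(z)H_n(w)}{(q)_n}=\frac{(\rho^2)_\infty}{(\rho(zw)^\pm,\rho(z/w)^\pm)_\infty}.
\end{equation}

The holomorphic functions on $\mathbb C^\times$ with $\psi(z)=\psi(1/z)$ are exactly the series $\psi=\sum a_nH_n$ with $|a_n|^{1/n}\to0$. For such $\psi$ and real $s$ we define
\[
E_s\psi:=\sum_{n\ge0}a_nq^{sn/2}H_n,\qquad L_s(\psi):=\sum_{n\ge0}a_nq^{sn/2}.
\]
The operator $E_s$ is symmetric with respect to $\mu$. For $s>0$ its kernel is given by \eqref{Mehler} with $\rho=q^{s/2}$, and $L_s(\psi)=\int\psi\,d\mu/(q^{s/2}z^\pm)_\infty$. Take $s\to0^+$ or $s=1$ in this integral. Jacobi's triple product identity gives
\begin{align}
L_0(\psi)&=\frac{q^{-1/8}}{2(q)_\infty^2}\,[z^0]\,(z^{1/2}+z^{-1/2})\vt_2\vt_3\vt_4\psi,\label{L0}\\
L_1(\psi)&=\frac{q^{-1/4}}{2(q)_\infty^2}\,[z^0]\,(z^{-1}-z)\vt_1\vt_2\vt_3\psi.\label{L1}
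\end{align}
We also use the difference operators
\[
(D_l\psi)(z):=\frac{z^l\psi(q^{-1/2}z)-z^{-l}\psi(q^{1/2}z)}{z-z^{-1}},\qquad D:=D_1.
\]
Applying them to \eqref{gen} gives $D_1H_n=q^{-n/2}H_n$ and $D_2H_n=q^{-n/2}H_{n+1}$. Hence
\begin{equation}\label{Dfacts}
E_{-e}=D^e\quad(e\in\Z_{\ge0}),\qquad D_1D_2=q^{-1/2}D_2D_1.
\end{equation}

For $\rho\in\Z/2\Z$ let $t_\rho(z):=\sum_{n\equiv\rho}q^{n^2/4}z^n$. The following formula is the basis of the rank one theory of Cherednik and Feigin \cite[Section 3]{CF}:
\begin{equation}\label{CF}
t_\rho H_n=(q)_\infty\sum_{n'\equiv n+\rho\ (\mathrm{mod}\ 2)}\frac{q^{(n-n')^2/4}}{(q)_{n'}}H_{n'}.
\end{equation}
For $n=0$ it is the Durfee rectangle identity $\sum_{i-j=d}q^{ij}/((q)_i(q)_j)=1/(q)_\infty$, and the three-term recurrence gives the general case.

Finally, put $\lambda_a(z):=(-q^{(1+a)/2}z^\pm)_\infty$ and $\Theta_a:=\lambda_a\lambda_{-a}$. For $a\in\Z$ the triple product identity gives
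\begin{equation}\label{Theta}
\Theta_a=\frac{\vt_3(q^{a/2}z)\vt_3(q^{-a/2}z)}{(q)_\infty^2}=\frac{q^{-a^2/4}}{(q)_\infty^2}\sum_{\rho\in\Z/2\Z}t_{\rho+a}(1)\,t_\rho(z).
\end{equation}
Completing squares gives
\begin{align}
t_\rho(q^{\mp1/2}z)&=q^{-1/4}z^{\pm1}t_{\rho+1}(z),\label{tshift}\\
(\vt_1,\vt_2,\vt_3,\vt_4)(q^{\pm1/2}z)&=q^{-1/8}z^{\mp1/2}(\mp\vt_4,\vt_3,\vt_2,\pm\vt_1)(z).\label{vshift}
\end{align}

\section{A reduction formula for arbitrary linear terms}\label{sec-red}

\begin{theorem}\label{thm-red}
Let $r\ge2$ and $B\in\mathbb R^r$. Define $\psi_1:=\lambda_{B_1}$ and $\psi_i:=\lambda_{B_i}E_{s_{i-1}}\psi_{i-1}$ for $2\le i\le r-1$. Then
\[
f_B(q)=(-q^{1/2+c})_\infty\,L_b(\psi_{r-1}).
\]
\end{theorem}
\begin{proof}
Put $y=-q^{1/2}$, $B_0=0$ and $\psi_0=1$. We show by induction on $i$ that for small $|x|$
\begin{equation}\label{ind}
\chi_i(q^{B_1},\dots,q^{B_{i-1}},x)=(yx)_\infty\int\frac{\psi_{i-1}\,d\mu}{(q^{B_{i-1}/2}xz^\pm)_\infty}.
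\end{equation}
By \eqref{gen} the integral extends to an entire function of $x$, so the case $i=r$ gives the theorem. The case $i=1$ is Euler's identity.

Assume \eqref{ind} and put $x=q^{B_i}u$, $\alpha=q^{B_i/2}z$, $\beta=q^{B_i/2}/z$. By \eqref{gen} and the symmetry of $E_s$ we have
\[
\chi_i(q^{B_1},\dots,q^{B_i}u)=\int(E_{B_{i-1}+B_i}\psi_{i-1})\frac{(y\alpha\beta u)_\infty}{(\alpha u,\beta u)_\infty}\,d\mu.
\]
Euler's identity also gives $\sum_{n'}q^{(n-n')^2/2}x^{n'}/(q)_{n'}=(yx)_\infty x^n(y/x)_n$. Therefore $\chi_{i+1}(q^{B_1},\dots,q^{B_i},x)/(yx)_\infty$ arises from the last display when $u^n$ is replaced by $x^n(y/x)_n$. By the $q$-binomial theorem, this replacement turns the quotient in the integrand into
\[
\sum_{k,l\ge0}\frac{(y\beta)_k(y/x)_{k+l}(\alpha x)^k(\beta x)^l}{(q)_k(q)_l}
=\frac{(y\beta)_\infty}{(\beta x)_\infty}\sum_{k\ge0}\frac{(y/x)_k(\alpha x)^k}{(q)_k}
=\frac{(y\alpha,y\beta)_\infty}{(\alpha x,\beta x)_\infty}.
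\]
Since $(y\alpha,y\beta)_\infty=\lambda_{B_i}$, we obtain \eqref{ind} for $i+1$.
\end{proof}

\section{Modular tadpole Nahm sums of arbitrary rank}\label{sec-id}

\begin{proof}[Proof of Theorem \ref{thm-id}]
We use Theorem \ref{thm-red} together with
\[
\lambda_0=\frac{\vt_3}{(q)_\infty},\qquad\lambda_1=\frac{q^{-1/8}\vt_2}{(q)_\infty(z^{1/2}+z^{-1/2})},\qquad\lambda_1\lambda_{-1}=\frac{q^{-1/4}\vt_2^2}{(q)_\infty^2}.
\]
Write $\langle l\rangle:=(z^l-z^{-l})/(z-z^{-1})$. From \eqref{vshift} we get
\begin{gather}
D\vt_3^i=q^{-i/8}\langle1+\tfrac i2\rangle\vt_2^i,\qquad D\vt_2^{2j}=q^{-j/4}\langle1+j\rangle\vt_3^{2j},\label{Dtheta}\\
[z^l]\,\vt_1\vt_2^r\vt_3=q^{l/2-N/8}[z^{N/2-l}]\,\vt_2\vt_3^r\vt_4,\label{sw1}\\
[z^l]\,\vt_2^r\vt_3\vt_4=q^{l/2-N/8}[z^{N/2-l}]\,\vt_1\vt_2\vt_3^r.\label{sw2}
\end{gather}

(1) Let $B=B^{(1,j)}$. If $j=0$, then $b=0$ and $\psi_{r-1}=\lambda_0^{r-1}$, so \eqref{id1} follows from \eqref{L0}. If $j\ge1$, then $b=1$ and
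\[
\psi_{r-1}=q^{-(r-1)/8}\langle l\rangle\vt_2^{r-1}/(q)_\infty^{r-1},\qquad l=\tfrac{r+1}2-j.
\]
This follows from \eqref{Dtheta} with $i=r-1-2j$ when $2j<r$, and from the formula for $\lambda_1$ when $2j=r$. Now \eqref{L1} and \eqref{sw1} give \eqref{id1}.

(2) Let $B=B^{(2,j)}$. If $2j<r-1$, then $b=1$ and $\psi_{r-1}=q^{-j/2}\langle j+1\rangle\lambda_0^{r-1}$, so \eqref{L1} gives \eqref{id2}. If $2j=r-1$ or $2j=r$, then $b=0$, and \eqref{L0} shows that $q^{r/8}(q)_\infty^{r+1}L_0(\psi_{r-1})$ equals
\[
[z^{1/2}]\,\vt_2^r\vt_3\vt_4\qquad\text{or}\qquad\tfrac12[z^0]\,\vt_2^r\vt_3\vt_4,
\]
respectively. In the second case the prefactor is $(-1)_\infty=2(-q)_\infty$. In both cases \eqref{sw2} gives \eqref{id2}.

(3) Passing from $B^{(2,j)}$ to $B^{(3,j)}$ changes neither $b$ nor the $s_i$. It doubles the prefactor and replaces each factor $\Theta_a$, $a=B_{2i-1}$, by $\Theta_{a-2}=q^{a-1}\Theta_a$. This proves \eqref{id3}.

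If $P$ is a product of $N$ of the functions $\vt_i$, then $q^{-l^2/2N}[z^l]P$ is a finite linear combination of theta series of rational cosets of a positive definite lattice of rank $N-1=r+1$. Its quotient by $\eta(\tau)^{r+1}$ is therefore modular. So are $q^{-1/48}(-q^{1/2})_\infty$ and $q^{1/24}(-q)_\infty$. Collecting the powers of $q$ gives the scalars $C^{(i,j)}$.
\end{proof}

\section{Divergence of the asymptotic expansion}\label{sec-div}

From now on $r=2m+1\ge3$. We call $k\in\{3,\dots,N-2\}$ \emph{bad} if $s_{k-2}\notin\Z_{\le0}$. The goal of this section is the following result.

\begin{theorem}\label{thm-bad}
Suppose that there is at least one bad index and that all bad indices are coprime to $N$. Then $q^Cf_B(q)$ is not modular for any $C\in\Q$.
\end{theorem}

The idea of testing modularity on the expansion \eqref{VZ} is taken from \cite{Zagier,VZ}, where its first few coefficients are used. We use the growth of its late coefficients instead, which is also studied in the theory of quantum modular forms \cite{GZ}.

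\subsection{A formula for the expansion}
Put $S(x):=2\sin\frac x2$, $\widetilde S(x):=2\cos\frac x2$ and $S_0(x):=S(x)/x$. For a nonvanishing analytic function $h$ and real $n$, define the formal series in $\eps$
\[
h^{[n]}(x):=\exp\Big(\frac{\sin(n\eps\partial_x/2)}{\sin(\eps\partial_x/2)}\log h(x)\Big).
\]
If $n\in\Z_{\ge0}$, this is the product of the $n$ factors $h(x+\ii t\eps)$ with $t=\frac{1-n}2,\frac{3-n}2,\dots,\frac{n-1}2$. Let
\begin{align*}
\mathcal A:={}&\frac{S^{[b-1]}(\vp_{r-1})}{\widetilde S^{[2c]}(0)^{1/2}}\prod_{i=1}^{r-1}\frac{\sin\vp_i}{\widetilde S^{[B_i]}(\vp_i)}
\prod_{i=1}^{r-2}\frac{S^{[s_i-1]}(\vp_i+\vp_{i+1})\,S_0^{[s_i-1]}(\vp_i-\vp_{i+1})}{S_0^{[2s_i-1]}(0)^{1/2}\,S(\xi_{i+2})^{s_i}}.
\end{align*}

Given variables $X_a$ and a symmetric matrix $\Gamma$, the formal Gaussian expectation $\E$ is defined by Wick's rule. Thus $\E[X^\alpha]$ is $\eps^{|\alpha|/2}$ times the sum, over all perfect matchings of the $|\alpha|$ factors, of the products of the corresponding entries of $\Gamma$.

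Let $\ell$ be coprime to $2N$. Expand $\mathcal A$ in the variables $\vp_i-\pi\ell/N$ and $\xi_k-\pi\ell k/N$, and normalize each factor to have constant term $1$. Let $\Phi_\ell(\eps)$ be the expectation of this series for
\begin{gather*}
\Gamma(\vp_i,\vp_{i'})=\frac1N,\qquad\Gamma(\vp_i,\xi_k)=\frac kN-\mathbf 1_{i+2\le k},\\
\Gamma(\xi_k,\xi_{k'})=-\frac{k(N-k')}N\quad(k\le k').
\end{gather*}
The coefficients of $\Phi_\ell$ are polynomials over $\Q$ in $B$, $\tan(\ell\theta)$ and $\cot(k\ell\theta)$ for $1\le k\le N-2$. These polynomials do not depend on $\ell$.

\begin{lemma}\label{lem-formal}
There is a polynomial $P\in\Q[B_1,\dots,B_r]$ such that for all $B\in\Q^r$
\[
f_B(e^{-\eps})\sim K_Be^{\Lambda/\eps}e^{P(B)\eps}\Phi_1(\eps).
\]
If $q^Cf_B$ is modular, then $\Phi_\ell$ converges for every $\ell$ coprime to $2N$.
\end{lemma}
\begin{proof}
By \eqref{VZ}, the first assertion is a family of polynomial identities in $B$. It is therefore enough to prove it on the Zariski dense set where $B_i$ is a positive integer with $B_i\equiv i\pmod2$ for $i<r$, and $b>B_{r-1}$ is odd. There every $s_i$ is positive and odd. By Theorem \ref{thm-red} and \eqref{Mehler}, $f_B$ is $\lambda_{2c}(1)^{1/2}$ times an integral over $(\vp_1,\dots,\vp_{r-1})\in[0,\pi]^{r-1}$.

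For $z=e^{\ii x}$, $n\in\Z_{\ge0}$ and odd $s>0$ we have
\begin{gather*}
\lambda_n(z)=\frac{q^{-n^2/8}\vt(z)}{(q)_\infty\widetilde S^{[n]}(x)},\qquad
\frac1{(q^{s/2}z^\pm)_\infty}=\frac{q^{(s-1)^2/8}(q)_\infty S^{[s-1]}(x)}{\vt_4(z)},\\
(q^s)_\infty=\frac{q^{-s(s-1)/4}(q)_\infty}{(s-1)!\,\eps^{s-1}S_0^{[2s-1]}(0)^{1/2}},\qquad
(q,z^2,z^{-2})_\infty=q^{-1/8}(z^{-1}-z)\vt_1(z^2),
\end{gather*}
where $\vt=\vt_3$ for even $n$ and $\vt=\vt_2$ for odd $n$. We apply Poisson summation to the theta functions and omit the factor $\sqrt{2\pi/\eps}$. The leading terms are:
\begin{itemize}
\item $e^{-x^2/2\eps}$ for $\vt_2$ and $\vt_3$, when $|x|<\pi$;
\item $e^{-(x-\pi)^2/2\eps}$ for $\vt_4$ and $-\ii\vt_1$, when $0<x<2\pi$;
\item $2e^{-(x^2+\pi^2)/2\eps}\cosh(\pi x/\eps)$ for $\vt_4$, when $|x|<\pi$.
\end{itemize}
We use the last form for $x=\vp_i-\vp_{i+1}=:\eps\nu_i$. Up to a factor independent of the $\vp_i$, these terms multiply to
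\[
\exp\Big(-\frac1{2\eps}\sum_{i=1}^{r-1}\omega_i\vp_i^2+\frac{\pi\vp_1}\eps\Big)\prod_{i=1}^{r-2}\frac1{2\cosh\pi\nu_i},\qquad\omega=(3,1,\dots,1,2).
\]
Put $\bar\vp=\frac1N\sum\omega_i\vp_i$, so that $\vp_i=\bar\vp-\eps\sum_j\Gamma(\vp_i,\xi_{j+2})\nu_j$. Up to such a factor again, the last expression is
\[
\exp\Big(-\frac N{2\eps}\big(\bar\vp-\tfrac\pi N\big)^2+\frac\eps2\sum_{i,j}\Gamma(\xi_{i+2},\xi_{j+2})\nu_i\nu_j\Big)\prod_{i=1}^{r-2}\frac{e^{(\pi-(i+2)\pi/N)\nu_i}}{2\cosh\pi\nu_i}.
\]
The quadratic form in $\nu$ is negative definite. Hence this expression is exponentially small outside any fixed neighborhood of $\vp_1=\dots=\vp_{r-1}=\pi/N$. Up to a power of $\eps$, it bounds the normalized integrand on the whole cube. Inside a small neighborhood, the replacements above have exponentially small relative error. So we may expand the remaining factors, together with the exponential of the quadratic form in $\nu$, and integrate term by term.

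We have $S^{[s-1]}(\eps\nu)=\eps^{s-1}Q_s(\nu)S_0^{[s-1]}(\eps\nu)$, where $Q_s(\nu)=\prod_{t=1}^{(s-1)/2}(\nu^2+(t-\frac12)^2)$. Moreover,
\[
\int_{\mathbb R}\frac{Q_s(\nu)e^{(\pi-\xi)\nu}}{2\cosh\pi\nu}\,d\nu=\frac{(s-1)!}{S(\xi)^s}\qquad(0<\xi<2\pi).
\]
This is classical for $s=1$, and follows in general from $(\partial^2+s^2/4)S^{-s}=s(s+1)S^{-s-2}$. Each further factor $\nu_i$ acts on the result as $-\partial/\partial\xi_{i+2}$. Together with the Gaussian integral over $\bar\vp$, this produces $\exp(\frac\eps2\sum\Gamma_{aa'}\partial_a\partial_{a'})\mathcal A$, which is Wick's rule. The explicit powers of $q$, including those from $(q)_\infty\sim\sqrt{2\pi/\eps}\,e^{-\pi^2/6\eps}q^{-1/24}$, give $e^{P(B)\eps}$. The leading factor must agree with \eqref{VZ}. This proves the first assertion.

If $q^Cf_B$ is modular, then $\Phi_1=e^{(C-P(B))\eps}$ by Lemma \ref{lem-mod}. The series $\Phi_\ell$ depends only on $\ell$ modulo $2N$, so we may take $\ell\equiv1\pmod4$. The field automorphism $e^{\ii\theta}\mapsto e^{\ii\ell\theta}$ then maps $\Phi_1$ to $\Phi_\ell$. Since $\Phi_1$ has rational coefficients, $\Phi_\ell=\Phi_1$.
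\end{proof}

\subsection{A criterion for divergence}
Consider variables $X_0,\dots,X_d$ and a real symmetric matrix $\Gamma$ with $\Gamma_{00}\ne0$. Let $\delta\ne0$ be real, and put $v=\delta^2/|\Gamma_{00}|$ and $\rho_0=|\delta|$. Choose $\rho_1,\dots,\rho_d>0$ such that
\begin{equation}\label{rho}
v|\Gamma_{aa'}|\le\rho_a\rho_{a'}\qquad\text{for all }a,a'.
\end{equation}
The point $X^*$ with $X_a^*=\delta\Gamma_{a0}/\Gamma_{00}$ satisfies $|X_a^*|\le\rho_a$. Call $R=\sum R_{\alpha,h}X^\alpha\eps^h$ \emph{tame} if for some $t>1$
\[
\|R\|_t:=\sum_{\alpha,h}|R_{\alpha,h}|\frac{t^{|\alpha|+2h}\rho^\alpha v^h}{(2h-1)!!}<\infty.
\]
Since $(2h-1)!!\,(2h'-1)!!\le(2h+2h'-1)!!$, this norm is submultiplicative. Hence products and exponentials of tame series are tame.

\begin{lemma}\label{lem-div}
Let $s\in\mathbb R\setminus\Z_{\le0}$, and let $R(X,\eps)$ be tame with $R(X^*,0)\ne0$. Then $\E[(1-X_0/\delta)^{-s}R]$ has radius of convergence zero.
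\end{lemma}
\begin{proof}
Write $(1-x)^{-s}=\sum\beta_lx^l$. No $\beta_l$ vanishes, and $\beta_l/l^{s-1}$ has a nonzero limit. Put $A_n=\beta_{2n}(2n-1)!!\,(\Gamma_{00}/\delta^2)^n$.

A monomial $X^\alpha\eps^h$ contributes to the coefficient of $\eps^n$ through $\beta_l\delta^{-l}\eps^h\E[X_0^lX^\alpha]$, where $l=2n-2h-|\alpha|$. By \eqref{rho}, the quotient of this contribution by $A_n$ has absolute value at most
\[
\Big|\frac{\beta_l}{\beta_{2n}}\Big|\frac{(2n-2h-1)!!}{(2n-1)!!}\rho^\alpha v^h\ll(1+|\alpha|+2h)^{|s-1|}\frac{\rho^\alpha v^h}{(2h-1)!!}.
\]
The left side shows that the quotient tends to $0$ as $n\to\infty$ if $h>0$. If $h=0$, then in all but a fraction $O(1/n)$ of the matchings every factor of $X^\alpha$ is matched with a factor of $X_0^l$. So the quotient tends to $(X^*)^\alpha$. By dominated convergence, the coefficient of $\eps^n$ is $A_n(R(X^*,0)+o(1))$, and $|A_n|^{1/n}\to\infty$.
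\end{proof}

\subsection{The choice of a conjugate}
Let $\|x\|$ be the distance from $x$ to $N\Z$, and put $w(x):=\|x\|(N-\|x\|)$. This function is subadditive, so $w(tx)\le|t|\,w(x)$ for $t\in\Z$. Let $n_\ell(k)$ be the distance from $\ell k$ to $2N\Z$.

\begin{lemma}\label{lem-choice}
Under the assumptions of Theorem \ref{thm-bad}, there are a bad index $k$, an integer $\ell$ coprime to $2N$ and an integer $a$ such that $n:=\ell k-2aN\in\{1,2,4\}$ and:
\begin{enumerate}
\item $n^2/w(k)<n_\ell(k')^2/w(k')$ for every bad $k'\ne k$;
\item $\gcd(a,k)=\gcd(\ell-2a,N-k)=1$;
\item $n\sqrt{N/(2w(k))}+\pi n^2/(6w(k))<\|\ell\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each of three cases we specify $k$ and $n\equiv k\pmod 2$. We then take $\ell$ odd with $\ell k\equiv n\pmod N$, which determines $a$. Let $k'\ne k$ be bad and put $n'=n_\ell(k')$. Then $n'>0$ and $n'\equiv k'\pmod2$.

\emph{Case 1: some bad $k$ is odd.} Take $n=1$. Then $k'\equiv\pm n'k\pmod{2N}$. So $n'\ge2$ and $w(k')\le n'w(k)$, which gives (1).

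\emph{Case 2: all bad indices are even, and some bad $k$ is divisible by $4$.} Take $n=2$ and write $n'=2t$. Then $k'\equiv\pm tk\pmod N$, and $t\ge2$ because $N-k$ is odd. Again $w(k')\le tw(k)$ gives (1).

\emph{Case 3: all bad indices are $\equiv2\pmod4$.} Choose a bad $k_0$ with $w(k_0)$ maximal, and set $k_{i+1}=N-k_i/2$ as long as $k_i$ is bad. This process stops, because $3k_i-2N=(-\frac12)^i(3k_0-2N)\ne0$. Let $k$ be the last bad term and take $n=4$.

We have $w(k)\ge w(k_0)/2$. Indeed, $k_0\equiv-2k_1\pmod N$, and $N/2<k_i<3N/4$ for $i\ge2$. If $n'=2$ or $4$, then $k'\in\{k/2,N-k/2,N-k\}$, and none of these is bad. Thus $n'\ge6$, and $n'^2/w(k')\ge18/w(k)$ gives (1).

For (2), both greatest common divisors divide $n=(\ell-2a)k-2a(N-k)$. The second is odd. So is the first, since reduction modulo $4$ shows that $a$ is odd in Cases 2 and 3.

The left side of (3) is less than $n/\sqrt{\|k\|}+\pi n^2/(6w(k))$. In Case 1 we have $\|k\|\ge2$ and $w(k)\ge6$. In Case 2 we have $\|k\|\ge3$ and $w(k)\ge12$. In both cases the bound is less than $2$, and $\|\ell\|\ge2$ because $k\not\equiv\pm n\pmod N$. In Case 3 we have $\|k\|\ge3$, $N\ge11$ and $w(k)\ge24$, so the bound is less than $3$. Here $\|\ell\|\ge3$ because $k\not\equiv\pm2,\pm4\pmod N$.
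\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bad}]
Take $k,\ell,a,n$ from Lemma \ref{lem-choice}. By Lemma \ref{lem-formal} it suffices to show that $\Phi_\ell$ diverges. We apply Lemma \ref{lem-div} with
\[
X_0=\xi_k-\frac{\pi\ell k}N,\qquad\delta=-\frac{\pi n}N,\qquad s=s_{k-2},\qquad v=\frac{\pi^2n^2}{Nw(k)}.
\]
We choose the radius $\sqrt{v/2}$ for each $\vp_i$ and the radius $\sqrt{vw(k')/N}$ for each $\xi_{k'}$ with $k'$ bad. For the other $\xi_{k'}$ we choose sufficiently large radii. Then \eqref{rho} holds, since $\|k'\|\ge2$. Write the normalized series $\mathcal A$ as $(1-X_0/\delta)^{-s}R$. We check that each factor of $R$ is tame and does not vanish at $(X^*,0)$.

The factor coming from $S(\xi_k)$ is holomorphic and zero-free for $|X_0|<2\pi-|\delta|$, and $|\delta|<\pi$. For bad $k'\ne k$, the factor coming from $S(\xi_{k'})$ is holomorphic and zero-free in a disc of radius $\pi n_\ell(k')/N$. By (1) this exceeds the chosen radius.

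If $k'$ is not bad, the factor is a nonnegative integral power of $S(\xi_{k'})$, so it is entire. At $X^*$ the value of $\xi_{k'}$ is
\[
\frac{2\pi ak'}k\quad(k'<k),\qquad\pi\ell-\frac{\pi(\ell-2a)(N-k')}{N-k}\quad(k'>k).
\]
By (2) this value does not lie in $2\pi\Z$.

Every other factor has the form $\exp(\sum_hc_h\eps^hg^{(h)}(X))$ with $c_h=O(6^{-h})$. Here $X$ is zero, a centered $\vp_i$, or the sum or difference of two of these. Accordingly let $\rho=0$, $\sqrt{v/2}$ or $2\sqrt{v/2}$, and write $g=\sum g_lX^l$. Since $h!\le(2h-1)!!$, the norm of the exponent is
\[
O\Big(\sum_l|g_l|(t\rho+t^2v/6)^l\Big).
\]
Condition (3) says that $\sqrt{v/2}+v/6<\pi\|\ell\|/N$. The right side is at most $\pi/2$ and is the distance from $\pi\ell/N$ to $\pi\Z$. So in each case $\rho+v/6$ is less than the radius of convergence of $g$. These factors are therefore tame, and being exponentials they do not vanish.
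\end{proof}

\section{Proof of the classification}\label{sec-cone}

By Theorem \ref{thm-bad}, Theorems \ref{thm-prime} and \ref{thm-odd} reduce to the following situation. We assume throughout this section that $q^Cf_B$ is modular and that
\[
s_i\in\Z_{\le0}\qquad(1\le i\le r-2).
\]
The rank $r=2m+1\ge3$ is an arbitrary odd number.

\subsection{Integrality}
\begin{lemma}\label{lem-int}
We have $B_1,\dots,B_{r-1}\in\Z$ and $c\in\frac12\Z$. The number $2^cK_B/K_0$ lies in $F=\Q(\cos\frac\pi N)$ and is a unit at every prime above $2$.
\end{lemma}
\begin{proof}
Let $y=2\sin\theta$. Put $\mathfrak u_i=\sin((i+2)\theta)/\sin\theta$ for odd $i$, and $\mathfrak u_i=\sin((i+2)\theta)/\sin2\theta$ for even $i$. By \eqref{zi} we have $z_i=1/(\mathfrak u_{i-1}\mathfrak u_i)$, and hence
\[
K_B/K_0=2^{-c}y^b\prod_{i=1}^{r-2}\mathfrak u_i^{-s_i}.
\]
As $N$ is odd, $2$ is unramified in $F$, and $\mathfrak u_1,\dots,\mathfrak u_{r-2}\in F$ are units above $2$. Also $y=\pm(\zeta+\zeta^{-1})$ for a primitive $N$-th root of unity $\zeta$. Thus $y\ne1$ is a unit of $F$ whose conjugates lie in $(-2,2)$ and take both signs.

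By Lemma \ref{lem-mod}, the real number $x=2^{-c}y^b$ is cyclotomic and therefore totally real. A power of $x$ lies in $F$, so its conjugates over $F$ are among $\pm x$. Hence $x^2$ is a totally positive element of $F$. Its valuation above $2$ is $-2c$. So $2c\in\Z$, and $y^{2b}\in F$ is totally positive.

If $2b$ had denominator $d\ge2$, then $y^{1/d}\in F$. All conjugates of the nonzero algebraic integer $y^{2/d}-1$ would then lie in $(-1,1)$, which is impossible. So $2b\in\Z$, and total positivity makes $2b$ even. Thus $B_{r-1}=b-2c\in\Z$, and the other $B_i$ are integers because the $s_i$ are.
\end{proof}

\subsection{A positive decomposition}
For a weakly decreasing $g\in\Z^m$ and $\sigma\in\{0,1\}^m$ define
\[
J_\sigma(g):=\sum_{v\in\sigma+2\Z^m}\frac{q^{|v|^2/4}}{(q)_{n_1}\cdots(q)_{n_m}},\qquad n_a=\sum_{i\le a}(g_i+v_i),
\]
where $|v|^2=\sum v_i^2$. For $0\le j\le m$ let $g^{(j)}$ consist of $m-j$ zeros followed by $j$ entries $-1$.

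\begin{lemma}\label{lem-J}
The series $J_\sigma(g)$ depends only on $g$ and $p=\sum\sigma_a$. Denote it by $J_p(g)$. There are $R_0,\dots,R_m\in\Z[q^{\pm1/4}]$, independent of $p$, such that $J_p(g)=\sum_jR_jJ_p(g^{(j)})$.
\end{lemma}
\begin{proof}
By \eqref{Dfacts} and \eqref{CF},
\begin{equation}\label{Jop}
J_\sigma(g)=\frac{q^{|g|^2/4}}{(q)_\infty^m}L_{-g_m}\big(t_{\sigma_m+g_m}D^{g_{m-1}-g_m}\cdots t_{\sigma_2+g_2}D^{g_1-g_2}t_{\sigma_1+g_1}\big).
\end{equation}
From \eqref{tshift} we have $D(t_{\rho_1}\cdots t_{\rho_i}P)=q^{-i/4}t_{\rho_1+1}\cdots t_{\rho_i+1}D_{i+1}P$. We also have
\[
L_{s+2}(\psi)=L_s\big((1-q^{s/2}z)(1-q^{s/2}/z)\psi\big),\qquad L_s(\psi)=L_{s+1}(D\psi).
\]
These rules give $(q)_\infty^mJ_\sigma(g)=L_1(P\prod_at_{\sigma_a+1})$, where $P\in\Z[q^{\pm1/4}][z+z^{-1}]$ does not depend on $\sigma$. This proves the first assertion. For $g=g^{(j)}$ they give $P=\langle m+1-j\rangle$ up to a power of $q^{1/4}$.

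Let $W_l=[z^l]\,\vt_1\vt_2\vt_3\prod_at_{\sigma_a+1}$. By \eqref{L1}, the polynomial $P=\langle l\rangle$ contributes $q^{-1/4}W_l/(q)_\infty^2$. We have $W_{-l}=-W_l$ and $W_{l+N}=-q^{l+N/2}W_l$. Hence each $W_l$ is zero or a signed power of $q^{1/2}$ times one of $W_1,\dots,W_{m+1}$, in a way independent of $\sigma$.
\end{proof}

Put $\gamma_i:=-(B_i+\dots+B_r)$. Then $\gamma_i-\gamma_{i+2}=-s_i\ge0$ and $\gamma_r=-c$. For $1\le a\le m$ let
\[
g_a:=\gamma_{2a-1}+\gamma_{2a},\qquad e_a:=\gamma_{2a-1}-\gamma_{2a+1}.
\]
With $u$ running over the integer vectors with $0\le u_a\le e_a$, define
\[
Y_p:=\sum_uw_uJ_p(g-u),\qquad w_u:=\prod_{a=1}^mq^{u_a^2/2+u_a\gamma_{2a+1}}{e_a\brack u_a}_q.
\]
Each $g-u$ is a weakly decreasing integer vector. When all $e_a$ vanish, the next lemma is a form of the odd rank reduction formula of Shi and Wang \cite[Theorem 1.2]{SW}.

\begin{lemma}\label{lem-Y}
We have
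\[
f_B=q^{-\frac12(\gamma_1^2+\dots+\gamma_{r-1}^2)}\frac{(-q^{1/2+c})_\infty}{(q)_\infty^m}\sum_{p=0}^m\binom mp t_{2c}(1)^{m-p}\,t_{2c+1}(1)^p\,Y_p.
\]
\end{lemma}
\begin{proof}
We regard functions as multiplication operators. Since $\lambda_x(q^{\mp1/2}z)=(1+q^{x/2}z^{\pm1})\lambda_{x+1}(z)$, we have $D\lambda_x=\lambda_{x+1}(D_1+q^{x/2}D_2)$. Therefore
\[
\lambda_{-x-e}D^e\lambda_x=\Theta_{x+e}(D_1+q^{(x+e-1)/2}D_2)\cdots(D_1+q^{x/2}D_2).
\]
For $x\in\Z$, \eqref{Theta} and \eqref{tshift} give $D\Theta_x=q^{x/2}\Theta_{x+1}D_2$. So the word $D_2^{e-u}D_1^u$ in the product above contributes $D^{e-u}\Theta_{x+u}D^u$. By \eqref{Dfacts}, moving one letter $D_2$ to the right past one letter $D_1$ multiplies the contribution by $q^{-1}$. Hence
\[
\lambda_{-x-e}D^e\lambda_x=\sum_{u=0}^eq^{-u(e-u)}{e\brack u}_qD^{e-u}\Theta_{x+u}D^u.
\]

Insert this into Theorem \ref{thm-red} with $(x,e)=(B_{2a-1},e_a)$ for every $a$. The total number of factors $D$ to the left of the $a$-th $\Theta$ is $g_a-u_a+b$. The index of this $\Theta$ is
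\[
x_a=\gamma_{2a}-\gamma_{2a-1}+u_a\equiv g_a-u_a+2c\pmod2.
\]
We now expand each $\Theta$ by \eqref{Theta} and apply \eqref{Jop}. The exponent of $q$ belonging to $a$ is
\[
-u_a(e_a-u_a)-\frac{x_a^2+(g_a-u_a)^2}4=-\frac{\gamma_{2a-1}^2+\gamma_{2a}^2}2+\frac{u_a^2}2+u_a\gamma_{2a+1},
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{lem-mono}
We have $c\in\{0,\pm\frac12\}$. There are $\alpha\in\Q$ and constants $\kappa_j$, not all zero, such that
\begin{equation}\label{mono}
Y_p=\sum_{j=0}^m\kappa_jq^{\alpha-j(j+1)/2N}J_p(g^{(j)})\qquad\text{for all }0\le p\le m.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem-J}, $Y_p=\sum_jR_jJ_p(g^{(j)})$ with $R_j\in\Z[q^{\pm1/4}]$ independent of $p$. If $c\in\Z$, put $c_0=0$ and $(B^j,C^j)=(B^{(1,j)},C^{(1,j)})$. Otherwise put $c_0=\frac12$ and $(B^j,C^j)=(B^{(2,m-j)},C^{(2,m-j)})$. The vector $B^j$ has all $e_a=0$ and $g=g^{(j)}$.

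The modular functions $h_j=q^{C^j}f_{B^j}$ are linearly independent. Indeed, the $C^j$ are distinct, and each $f_{B^j}$ has order $0$. To see the latter, write the exponent of $q$ in its summand as $\sum_i(d_i^2/2-\gamma_id_i)$, where $d_i=n_i-n_{i-1}$ and $n_0=0$. Here all $\gamma_i$ lie in $\{\pm\frac12\}$ or all lie in $\{0,-1\}$, and $\sum d_i\ge0$. So the exponent is nonnegative.

Apply Lemma \ref{lem-Y} to $B$ and to each $B^j$, and insert the values of $C^j$. For some $\alpha\in\Q$ we get
\[
q^Cf_B=\Pi\sum_jR_jq^{j(j+1)/2N-\alpha}h_j,\qquad\Pi:=\frac{(-q^{1/2+c})_\infty}{(-q^{1/2+c_0})_\infty}\in\Q(q^{1/2}).
\]
By Lemma \ref{lem-mod}(2), each $\Pi R_jq^{j(j+1)/2N-\alpha}$ is constant.

If $c\le-1$, then $\Pi$ is a Laurent polynomial with more than one term. It cannot divide a nonzero monomial. If $c\ge1$, then $1/\Pi$ is a nonempty product of factors $1+q^x$ with $x>0$, so every $R_j(1)$ is even. Letting $q\to1$ gives
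\[
2^cK_B/K_0=\sum_jR_j(1)\,2^{c_0}K_{B^j}/K_0.
\]
This contradicts Lemma \ref{lem-int}, applied to $B$ and to the $B^j$. Thus $c\in\{0,\pm\frac12\}$ and $\Pi$ is constant, which gives \eqref{mono}.
\end{proof}

\subsection{Comparison of orders}
For $M\in\Z$ let
\[
o_p(M):=\tfrac14\min\Big\{|v|^2-p:\ v\in\Z^m\text{ has exactly $p$ odd entries},\ \sum v_i\ge M\Big\}.
\]
This is nondecreasing in $M$. For weakly decreasing $g'\in\Z^m$ we have
\begin{equation}\label{ordJ}
\ord_qJ_p(g')=\frac p4+o_p\Big(-\sum g'_a\Big).
\end{equation}
Indeed, $n_m\ge0$ gives the lower bound. Conversely, we may sort a minimizing $v$ into decreasing order and, by Lemma \ref{lem-J}, take $\sigma\equiv v$. Then $g'+v$ is decreasing with nonnegative sum, so all $n_a\ge0$.

For $M\ge0$ write $M=(2k+1)m+\rho$ with $k\ge0$ and $-m\le\rho<m$. Put $d=m-p$, and let $\rho'\in\{\rho,\rho+1\}$ have the parity of $d$. Then
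\begin{equation}\label{op}
o_p(M)=k(k+1)m+\tfrac12\big((2k+1)\rho'+\max(d,|\rho'|)\big).
\end{equation}
To prove this, note that subtracting $2$ from a positive entry does not increase $|v|^2$. So we may assume $\sum v_i\le M+1$. Write $v_i=2k+1+x_i$. The vector $x$ has $d$ odd entries and sum $\rho'$. The least possible value of $|x|^2$ is then $2\max(d,|\rho'|)-d$, attained with entries in $\{0,\pm1,\pm2\}$. This gives \eqref{op}. Together with the trivial case $M<0$ it yields
\begin{equation}\label{opsmall}
o_p(M)=\big\lceil\tfrac12\max(M-p,0)\big\rceil\qquad(M\le m).
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm-prime} and \ref{thm-odd}]
By Lemma \ref{lem-mod}, $B$ determines $C$. So it remains to identify $B$. Let $M=-\sum g_a$ and $o_p=o_p(M)$. Since $\gamma_{2a+1}\ge-c\ge-\frac12$, the weights $w_u$ have nonnegative orders. They also have nonnegative coefficients, and $w_0=1$. Hence $\ord_qY_p=p/4+o_p$ by \eqref{ordJ}.

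Let $j_1$ and $j_2$ be the least and greatest indices with $\kappa_j\ne0$ in \eqref{mono}. A nonzero term with index $j$ has order
\[
\frac p4+\alpha-\frac{j(j+1)}{2N}+\big\lceil\tfrac12\max(j-p,0)\big\rceil.
\]
For $p\ge j_2$ the unique term of least order is $j=j_2$. For $p=j_1$ it is $j=j_1$, because $j+j_1+1<N$. We deduce that
\begin{gather}
o_p=o_m\ \text{ for }p\ge j_2,\qquad o_p>o_m\ \text{ for }p<j_2,\label{A}\\
o_{j_1}-o_m=\frac{(j_2-j_1)(j_1+j_2+1)}{2N}<\frac{j_2-j_1}2\quad\text{if }j_1<j_2.\label{Bq}
\end{gather}

Suppose that $M>m$, so that $k\ge1$ or $\rho>0$ in \eqref{op}. Then $o_{m-1}-o_m$ is negative for odd $\rho$ and positive for even $\rho$. By \eqref{A}, $\rho$ is even and $j_2=m$. If $\rho\ne0$, then $m\ge2$ and $o_{m-2}=o_m$, contrary to \eqref{A}. If $\rho=0$, then $o_p-o_m\ge(m-p)/2$, and \eqref{Bq} forces $j_1=m$. Now \eqref{mono} gives $o_{m-1}-o_m=1$, whereas \eqref{op} gives $k+1\ge2$. This contradiction shows that $M\le m$.

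By \eqref{opsmall}, \eqref{A} and \eqref{Bq} we now have $j_1=j_2=j:=\max(M,0)$. Comparing orders in \eqref{mono} gives
\begin{equation}\label{last}
\sum_uw_uJ_j(g-u)=\kappa_jJ_j(g^{(j)}).
\end{equation}
Let $\mathcal U$ be the set of $u$ with $M+\sum u_a\le j$. The coefficient of $q^{j/4}$ in $J_j(g^{(j)})$ is $1$, since only $v=\sigma$ contributes. The same holds for $J_j(g-u)$ if $u\in\mathcal U$, while the other $J_j(g-u)$ have larger order. Thus $\kappa_j$ is the sum of the constant terms of the $w_u$ with $u\in\mathcal U$.

Let $u\in\mathcal U$. If the $i$-th partial sum of $g-u$ is negative, then all later entries are at most $-1$, so this partial sum is at least $m-i-j$. Hence every partial sum of $g-u$ is at least the corresponding partial sum of $g^{(j)}$. For $0<q<1$ the sequence $1/(q)_n$ is nondecreasing in $n\in\Z$ and strictly increasing for $n\ge0$. A termwise comparison therefore gives $J_j(g-u)\ge J_j(g^{(j)})$, with equality only if $g-u=g^{(j)}$.

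All terms on the left of \eqref{last} are positive. So \eqref{last} forces every $u$ to lie in $\mathcal U$ and to satisfy $g-u=g^{(j)}$. Consequently all $e_a$ vanish and $g=g^{(j)}$. In other words, $\gamma_i=-c$ for odd $i$, and $\gamma_{2a}=g_a^{(j)}+c$. For $c=0$, $\frac12$ and $-\frac12$ this says that $B=B^{(1,j)}$, $B^{(2,m-j)}$ and $B^{(3,m-j)}$, respectively.
\end{proof}

\section{Concluding remarks}\label{sec-rem}

We conjecture that Theorem \ref{thm-id} lists all modular triples for every odd $r$. Section \ref{sec-cone} already applies to all such $r$, so the only missing step is to exclude bad indices having a common factor with $N$. For such indices the proof of Lemma \ref{lem-choice} breaks down. Two bad indices may contribute at the same rate, or the leading coefficient in Lemma \ref{lem-div} may vanish. The first case not covered is $r=7$, where the unproved conditions are $B_1+B_2\in\Z_{\le0}$ and $B_4+B_5\in\Z_{\le0}$.

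For even $r$ the list in Theorem \ref{thm-id} is not always complete. In rank two there is the further vector $(2,-\frac32)$ from \cite[Table 2]{Zagier}. In rank four there are the vectors $(2,-2,1,-\frac12)$ and $(\frac32,-\frac32,\frac12,0)$, found by Cao and Wang and proved modular in \cite{Li,SW2}. We do not know whether such exceptions occur for even $r\ge6$.

\end{document}
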